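\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcW}{\mathcal W}
\newcommand{\Ht}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bu}{\mathbf u}
\newcommand{\Ups}{\Upsilon_{\!*}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The least local-in-time functional]{The least local-in-time interaction functional\\ for scalar conservation laws}
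\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scalar fluxes $f$ for which the change of wavefront speed can be controlled by a local-in-time Glimm-type functional. Whenever such a functional exists, there is a least one. It is bounded linearly by the total variation, and we determine the best constant up to an absolute factor. The weakest modulus of continuity of $f'$ that guarantees existence is $1/|\log r|$. For $f\in C^{1,1}$ we find the exact optimal bound in terms of the oscillation and the total variation. This improves the quadratic bound of Baitenov and Modena.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R$ be a compact interval and let $f\colon K\to\R$ be Lipschitz continuous. We study the scalar conservation law
\begin{equation}\label{eq:cl}
u_t+f(u)_x=0,\qquad u|_{t=0}=\bar u\in\mcD:=\BV(\R;K),
\end{equation}
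whose entropy solution \cite{Kr} is denoted by $S_t\bar u$. For $f\in C^{1,1}$, Baitenov and Modena \cite{BaM1} recently found a functional $\Upsilon$ on $\mcD$ such that
\begin{equation}\label{eq:old}
0\le\Upsilon(u)\le\tfrac14\|f''\|_{L^\infty}\TV(u)^2 .
\end{equation}
It drops at each interaction by at least half of the change of speed of the waves involved, it is constant between interactions, and it does not increase when a piece of the profile is collapsed into one jump. We call a nonnegative functional \emph{admissible} if it has these three properties and is bounded in terms of the total variation (Definition~\ref{def:adm}).

We determine for which fluxes an admissible functional exists and how small it can be. The answer involves two explicit quantities (Definition~\ref{def:BR}). The first, $\bB(f)$, is a Carleson norm measuring the deviation of $f$ from affine functions. The second, $\bR(f)$, is the largest change of speed, per unit strength, that one front can cause by running through a Riemann fan. Here is an informal version of Theorems~\ref{thm:exist}--\ref{thm:further}.

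\begin{mainthm}
An admissible functional exists if and only if $\bB(f)+\bR(f)<\infty$. In this case there is a least one, $\Ups$, and the following hold.
\begin{enumerate}[(i)]
\item \underline{Linear bound}: $\Ups(u)\le C\,(\bB(f)+\bR(f))\TV(u)$. For every single flux this is optimal up to the absolute constant $C$.
\item \underline{Regularity threshold}: the criterion holds if $f'$ has modulus of continuity $O(1/|\log r|)$, and no weaker modulus implies it. It holds for all convex Lipschitz fluxes, but fails for some fluxes with $f'\in\BV$.
\item \underline{Optimal bound for smooth fluxes}: if $f\in C^{1,1}$, then
\[
\Ups(u)\le\tfrac18\|f''\|_{L^\infty}\osc(u)\big(3\TV(u)-\osc(u)\big),
\]
and this is sharp for all values of $\osc(u)$ and $\TV(u)$.
\item \underline{Additional properties}: $\Ups$ is lower semicontinuous and does not increase along entropy solutions.
\end{enumerate}
\end{mainthm}

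\subsection{Earlier work}

Interaction functionals go back to Glimm \cite{Gl}. For nonconvex scalar fluxes, Bianchini and Modena \cite{BiM1} bounded the total change of speed in Glimm and front tracking approximations by $(3+2\log2)\|f''\|_{L^\infty}\TV(\bar u)^2$; see also \cite{BY}, and see \cite{BiM2,Mo} for systems. Those proofs use potentials that depend on the past or the future of the approximate solution. Locality in time was achieved in \cite{BaM1} with
\[
\Upsilon(u)=\tfrac14\|f''\|_{L^\infty}\TV(u)^2-\sum_x\cost_f(u(x-),u(x+)),
\]
where $\cost_f(a,c)$ is half the largest change of speed obtainable by assembling the jump $(a,c)$ from smaller jumps of the same sign. The construction was extended to systems in \cite{BaM2}. All these estimates are quadratic and require a bounded second derivative.

Point (iii) follows quickly from the estimates on $\cost$ in \cite{BaM1}. The criterion and Points (i)--(ii) need another method. Indeed, for the concave flux $f(u)=-|u|$ one has $\cost_f(-1,0)=0$ and $\cost_f(-1,\e)\ge2\e\log(1/\e)$. Thus no multiple of the total variation compensates for the loss of $\cost$ in a cancellation, although an admissible functional exists.

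\subsection{The method and its scope}

We define $\Ups(u)$ as a supremum over all the ways in which the states of $u$ could interact. Locality in time and the interaction estimate are then easy, and the difficulty is to bound $\Ups$. We write the change of speed as an integral over the encounters of a wave with a value $y$. First encounters are controlled by $\bB$. A repeated encounter must be preceded by a cancellation. It is charged to that cancellation by means of $\bR$, unless so many other waves have died in the meantime that they can pay for it.

Following individual waves, and recording which of them have met, is an idea of \cite{BiM1}; Lemma~\ref{lem:block}(a) is a variant of a fact proved there. The numbers $\beta$ defining $\bB$ are those of Jones \cite{Jo}, and \eqref{eq:rho} is the usual stopping time for a Carleson measure. Lemma~\ref{lem:count} is modelled on rainflow counting in hysteresis \cite{BS}.

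We treat neither systems nor viscous equations. Unlike $\Upsilon$, the functional $\Ups$ is not given by a sum over jumps, and we do not prove for it the Lipschitz stability under perturbations of the states established in \cite{BaM2}. We also leave open whether $\bR(f)<\infty$ implies $\bB(f)<\infty$.

\subsection{Structure of the paper and notations}

Section~\ref{s:def} contains the definitions and the rigorous statements. Section~\ref{s:flux} collects estimates that involve only the flux. The linear bound is proved in Section~\ref{s:linear}. In Section~\ref{s:func} we study $\Ups$ and show that the criterion is necessary. Section~\ref{s:classes} proves Points (ii) and (iii).

Throughout:
\begin{itemize}
\item elements of $\mcD$ are right continuous, and $\osc=\sup-\inf$;
\item $\conv_{[a,c]}f$ is the convex envelope of $f$ on $[a,c]$;
\item $\sigma(p,q)=(f(q)-f(p))/(q-p)$;
\item $L=\operatorname{ess\,sup}f'-\operatorname{ess\,inf}f'$, so any two slopes of $f$ differ by at most $L$;
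\item $C$ denotes positive absolute constants.
\end{itemize}

\section{Definition of \texorpdfstring{$\Ups$}{the functional} and rigorous statements}\label{s:def}

\subsection{Admissible functionals}

For $p<b<q$, the height of the graph of $f$ at $b$ above the chord over $[p,q]$ is
\[
h(p,b,q)=\frac{(b-p)(q-b)}{q-p}\big(\sigma(p,b)-\sigma(b,q)\big).
\]
Put $h=0$ if $p=b$ or $q=b$. As in \cite{BaM1}, for $a\le b\le c$ let
\[
\Ht_f(a,b,c)=f(b)-(\conv_{[a,c]}f)(b)=\max_{a\le p\le b\le q\le c}h(p,b,q).
\]
We omit the index when it is $f$. Clearly
\begin{equation}\label{eq:HL}
0\le\Ht(a,b,c)\le L\min\{b-a,c-b\}.
\end{equation}
Given states $u^L,u^M,u^R$, arrange them as $a\le b\le c$, and let $g=f$ if $u^L\le u^R$ and $g=-f$ otherwise. The \emph{change of speed} of \cite{BaM1} is
\[
\Delta\sigma(u^L,u^M,u^R)=\begin{cases}2\Ht_g(a,b,c)&\text{if $u^M$ lies between $u^L$ and $u^R$},\\ \Ht_g(a,b,c)&\text{otherwise}.\end{cases}
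\]
It is a continuous function of the three states.

\begin{definition}\label{def:adm}
A functional $Q\colon\mcD\to[0,\infty)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] \underline{Bound}: $Q$ is bounded on $\{\TV\le T\}$ for each $T$.
\item[(A2)] \underline{Interaction estimate}: if $\hat u$ is obtained from $u$ by replacing two consecutive jumps $(u^L,u^M)$, $(u^M,u^R)$ with the jump $(u^L,u^R)$, in an open interval where $u$ has no other variation, then $\frac12\Delta\sigma(u^L,u^M,u^R)\le Q(u)-Q(\hat u)$.
\item[(A3)] \underline{Persistency}: if $u$ is piecewise constant with jumps at mutual distance at least $d>0$, then $Q(S_tu)=Q(u)$ whenever $tL<d$.
\item[(A4)] \underline{Riemann cuts}: if $\hat u(-\infty)=u(-\infty)$ and $\hat u_x=u_x-u_x|_I+u_x(I)\delta_{\hat x}$ for an interval $I\ni\hat x$, then $Q(\hat u)\le Q(u)$.
\end{enumerate}
\end{definition}

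For smooth fluxes, $\Upsilon$ is admissible by \cite{BaM1,BaM2}.

\subsection{Definition of the functional}

For $a<c$, let $E(a,c)=E_f(a,c)$ be what remains of $[a,c]$ after removing all open intervals on which $\conv_{[a,c]}f$ is affine. Put $E_f(c,a)=E_{-f}(a,c)$ and $E(a,a)=\{a\}$. This closed set consists of the one-sided limits of the solution of the Riemann problem $(a,c)$ at a positive time. A point $z\in[a,c]$ belongs to it exactly when $h(p,z,q)<0$ for all $a\le p<z<q\le c$. Hence, for $a\le p\le q\le c$,
\begin{equation}\label{eq:E}
E(a,c)\cap[p,q]\subseteq E(p,q),\quad\text{with equality if }p,q\in E(a,c).
\end{equation}
Equality holds because in that case the two envelopes agree on $[p,q]$.

A \emph{chain} is a finite sequence $\bu=(u_0,\dots,u_N)$ of states in $K$. Its \emph{fronts} are the pairs $(u_{i-1},u_i)$, and $\TV(\bu)=\sum|u_i-u_{i-1}|$. We allow two operations:
\begin{itemize}
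\item a \emph{merge} deletes a state $u_i$, $0<i<N$, and has \emph{gain} $\Delta\sigma(u_{i-1},u_i,u_{i+1})$;
\item a \emph{splitting} inserts a point of $E(u_{i-1},u_i)$ between $u_{i-1}$ and $u_i$, and has gain zero.
\end{itemize}
A \emph{history} is a finite succession of such operations.

\begin{definition}\label{def:Ups}
Let $V(\bu)$ be the supremum of the total gain over all histories starting from $\bu$. For $u\in\mcD$ set
\begin{equation}\label{eq:Ups}
\Ups(u)=\tfrac12\sup\big\{V(u(x_0),\dots,u(x_N)):\ N\ge0,\ x_0\le\dots\le x_N\big\}\in[0,\infty].
\end{equation}
The chains appearing here are the \emph{samples} of $u$.
\end{definition}

Repeating a state does not change $V$. Adding states anywhere does not decrease it, since extra interior states can be merged away. Note that $\Ups(u)$ only involves $f$ on $[\inf u,\sup u]$, so in every upper bound below one may take this interval as $K$.

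Two symmetries preserve histories and their gains. One reverses the chain and replaces $f$ by $-f$. The other, which we call \emph{reflection}, reverses the chain, changes the sign of the states, and replaces $f(u)$ by $f(-u)$.

\subsection{The criterion and the linear bound}

For an interval $I\subseteq K$, let $w(I)$ be the minimum of $\osc_I(f-\ell)$ over affine functions $\ell$. For $v\in K$ and $r>0$ put
\[
\beta(v,r)=\frac{w([v-r,v+r]\cap K)}{r}\le L .
\]

\begin{definition}\label{def:BR}
We set
\[
\bB(f)=\sup_{I\subseteq K}\frac1{|I|}\int_I\int_0^{|I|}\beta(v,r)\,\frac{dr}r\,dv,\qquad
\bR_0(f)=\sup\frac1{c-x_n}\sum_{i=1}^n\Ht_f(x_{i-1},x_i,c).
\]
The first supremum is over intervals. The second is over $n\ge1$ and points $x_0<\dots<x_n<c$ of $K$ with all $x_i\in E_f(x_0,x_n)$. Finally, $\bR(f)$ is the largest value of $\bR_0$ on the four fluxes $\pm f(\pm u)$.
\end{definition}

Taking $n=1$ gives $|h(a,b,c)|\le\bR\min\{b-a,c-b\}$. Thus $\sigma(a,b)$ and $\sigma(b,c)$ are within $\bR$ of $\sigma(a,c)$. Every chord slope is then within $2\bR$ of the slope over $K$, and so
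\begin{equation}\label{eq:LR}
L\le4\bR(f).
\end{equation}

\begin{theorem}[Criterion and linear bound]\label{thm:exist}
An admissible functional exists if and only if $\bB(f)+\bR(f)<\infty$. In this case $\Ups$ is admissible, every admissible $Q$ satisfies $Q\ge\Ups$, and
\[
C^{-1}\big(\bB(f)+\bR(f)\big)\le\sup_{\TV(u)>0}\frac{\Ups(u)}{\TV(u)}\le C\big(\bB(f)+\bR(f)\big).
\]
\end{theorem}

Nothing is lost by assuming $f$ Lipschitz rather than continuous; see Remark~\ref{rmk:lip}.

\subsection{The regularity threshold}

For $f\in C^1(K)$ let $\omega_f(r)=\max_{|x-y|\le r}|f'(x)-f'(y)|$ and
\[
[f']_{\log}=\sup_{0<r\le|K|}\omega_f(r)\log\frac{e|K|}r .
\]

\begin{theorem}[Regularity threshold]\label{thm:threshold}\leavevmode
\begin{enumerate}[(a)]
\item If $f\in C^1(K)$, then $\bB(f)+\bR(f)\le C[f']_{\log}$.
\item Let $\omega$ be a concave modulus of continuity on $[0,1]$ such that $\omega(r)\log(1/r)$ is unbounded. There is $f\in C^1([-1,1])$, with $\omega_f\le\omega$ on $[0,1]$, for which no admissible functional exists.
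\item If $f$ is convex or concave, then $\bB(f)+\bR(f)\le3L$. On the other hand, no admissible functional exists for the flux equal to $u^2/2$ on $[-1,0]$ and to $-u$ on $[0,1]$.
\end{enumerate}
\end{theorem}

For example, if $f\in C^{1,\alpha}$ with $0<\alpha\le1$, we obtain
\[
\Ups(u)\le C\alpha^{-1}[f']_{C^{0,\alpha}}\osc(u)^\alpha\TV(u).
\]

\subsection{The optimal bound for smooth fluxes}

\begin{theorem}[Optimal bound]\label{thm:sharp}
Let $f\in C^{1,1}(K)$, $M=\|f''\|_{L^\infty}$, $0<d\le|K|$ and $T\ge d$. Then
\[
\sup\big\{\Ups(u):\ \osc(u)=d,\ \TV(u)=T\big\}\le\tfrac M8\,d\,(3T-d),
\]
with equality for $f(u)=\pm Mu^2/2$.
\end{theorem}

Since $2T^2-d(3T-d)=(2T-d)(T-d)$, this is strictly better than \eqref{eq:old} unless $u$ is monotone or $f$ is affine.

\subsection{Additional properties}

\begin{theorem}\label{thm:further}
For every Lipschitz flux, $\Ups$ has the following properties.
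\begin{enumerate}[(a)]
\item \underline{Approximation}: in \eqref{eq:Ups} the points $x_i$ may be restricted to any dense set.
\item \underline{Lower semicontinuity}: if $u_n\to u$ in $L^1_{\rm loc}$, then $\Ups(u)\le\liminf_n\Ups(u_n)$.
\item \underline{Lyapunov property}: $t\mapsto\Ups(S_t\bar u)$ is non-increasing for all $\bar u\in\mcD$.
\item \underline{Invariance}: $\Ups(u\circ\psi)=\Ups(u)$ for every increasing homeomorphism $\psi$ of $\R$.
\end{enumerate}
\end{theorem}

\section{Estimates on the flux}\label{s:flux}

\subsection{Increments of the height}

\begin{lemma}\label{lem:two}
If $p\le a\le x\le b\le q$ and $\Ht(a,x,b)=0$, then
\[
\Ht(p,x,b)+\Ht(a,x,q)\le\Ht(p,x,q).
\]
\end{lemma}

\begin{proof}
The height grows with the interval, so we may assume that both terms on the left are positive. Subtracting an affine function, we may also assume that $f\ge0$ on $[a,b]$ and $f(x)=0$. Let the two terms be $h(p_1,x,q_1)$ and $h(p_2,x,q_2)$, with $q_1\le b$ and $p_2\ge a$. Since $f(q_1),f(p_2)\ge0$, we must have $f(p_1),f(q_2)<0$. Hence $p_1<a\le p_2$ and $q_1\le b<q_2$. Therefore
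\[
h(p_1,x,q_1)\le\frac{q_2-x}{q_2-p_1}|f(p_1)|,\qquad h(p_2,x,q_2)\le\frac{x-p_1}{q_2-p_1}|f(q_2)|.
\]
The right-hand sides add up to $h(p_1,x,q_2)$.
\end{proof}

For $p<y$, call $(p,y)$ a \emph{shock} if $f$ lies on or above its chord over $[p,y]$. At points $y$ where $f$ is differentiable, define
\[
k(p,y)=\frac{\sigma(p,y)-f'(y)}{y-p}\ \text{ if $(p,y)$ is a shock},\qquad k(p,y)=0\ \text{ otherwise}.
\]
Then $0\le k(p,y)\le L/(y-p)$.

\begin{lemma}\label{lem:der}
Let $p<x\le b\le q$. For $y>x$ put $\pi(y)=\max(E(p,y)\cap[p,x])$. Then $\pi(y)\in E(p,x)$ and
\[
\Ht(p,x,q)-\Ht(p,x,b)\le\int_b^q(x-\pi(y))\,k(\pi(y),y)\,dy .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:E}, $\pi$ is non-increasing with values in $E(p,x)$. For $p'<x<z$,
\begin{equation}\label{eq:dh}
\partial_zh(p',x,z)=\frac{x-p'}{z-p'}\big(\sigma(p',z)-f'(z)\big),
\end{equation}
so $F=\Ht(p,x,\cdot)$ is Lipschitz. Let $y>x$ be a point where $F$ and $f$ are differentiable. If $F(y)=0$, or if $E(p,y)$ meets $(x,y)$, then $F$ is constant on a left neighbourhood of $y$, and $F'(y)=0$. Otherwise $\pi(y)<x$ and $\conv_{[p,y]}f$ is affine on $[\pi(y),y]$. Then $(\pi(y),y)$ is a shock, and $h(\pi(y),x,\cdot)$ touches $F$ from below at $y$. So $F'(y)$ is given by \eqref{eq:dh}.
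\end{proof}

\subsection{The estimate given by \texorpdfstring{$\bB$}{B}}

Call $y$ a \emph{record point} of a Lipschitz function $g$ on $[a,c]$ if $g(y)=\min_{[a,y]}g$. Differentiating the running minimum gives
\begin{equation}\label{eq:rec}
\int_{\{\text{record points}\}}|g'(y)|\,dy=g(a)-\min_{[a,c]}g .
\end{equation}
If $(p,y)$ is a shock and $\theta\ge\sigma(p,y)$, then $y$ is a record point of $f(z)-\theta z$ on every interval containing $y$ that starts in $[p,y]$. Integrals of suprema below may be read as upper integrals.

Assume $\bB<\infty$ and define
\begin{equation}\label{eq:rho}
\rho(v)=\max\Big\{r\in[0,|K|]:\ \int_0^r\beta(v,s)\frac{ds}s\le2\bB\Big\}.
\end{equation}
By Chebyshev's inequality, every interval $I\subseteq K$ satisfies
\begin{equation}\label{eq:half}
|\{v\in I:\rho(v)\ge|I|\}|\ge|I|/2 .
\end{equation}

\begin{lemma}\label{lem:B}
For $v<y$ let
\[
\kappa(v,y)=\sup\big\{k(p,y):\ 0<v-p\le\min\{\rho(v),y-v\}\big\},
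\]
with $\sup\varnothing=0$. Then $\int_{y>v}\kappa(v,y)\,dy\le24\bB+3L$ for every $v\in K$.
\end{lemma}

\begin{proof}
We may assume $\rho:=\rho(v)>0$. All intervals are intersected with $K$, and $(p,y)$ denotes a shock occurring in the supremum.

\emph{The range $y-v\le\rho/2$.} Let $s=2^{-i}\rho$ with $i\ge2$, and let $s<y-v\le2s$. Then $[p,y]\subseteq J:=[v-2s,v+2s]$. Let $\tau$ be the slope of an affine function realizing $w(J)$. Then $\sigma(p,y)\le\theta:=\tau+w(J)/s$. So $y$ is a record point of $g(z)=f(z)-\theta z$ on $[v,v+2s]$, and $k(p,y)\le|g'(y)|/s$. The oscillation of $g$ on this interval is at most $3w(J)$. By \eqref{eq:rec},
\[
\int_{v+s}^{v+2s}\kappa(v,y)\,dy\le\frac{3w(J)}s\le12\int_{2s}^{4s}\beta(v,r)\frac{dr}r .
\]
The sum over $i$ is at most $24\bB$.

\emph{The range $y-v>\rho/2$.} Put $g(z)=(f(z)-f(v)+L\rho)/(z-v)$ for $z\ge v+\rho/2$. Its oscillation is at most $3L$. Let $\ell$ be the chord over $[p,y]$. Since $v-p\le\rho$, we have $\eta:=\ell(v)-f(v)+L\rho\ge0$. For $z\le y$ we have $g(z)\ge\sigma(p,y)+\eta/(z-v)$, with equality at $y$. So $y$ is a record point of $g$, and
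\[
|g'(y)|=\frac{g(y)-f'(y)}{y-v}\ge k(p,y).
\]
By \eqref{eq:rec}, this range contributes at most $3L$.
\end{proof}

\subsection{The estimate given by \texorpdfstring{$\bR$}{R}}

\begin{lemma}\label{lem:R}
For $a<m<c$ in $K$,
\[
\int_m^c\int_a^m\sup\{k(p,y):p\in E(a,m),\ p<v\}\,dv\,dy\le(2L+16\bR)(c-m).
\]
\end{lemma}

\begin{proof}
Let $\e=c-m$. The points $p>m-\e$ contribute at most
\[
\int_m^c\int_{m-\e}^m\frac{L}{y-v}\,dv\,dy\le2L\e.
\]
The other points lie in the sets $E_i=\{p\in E(a,m):2^i\e\le m-p\le2^{i+1}\e\}$, $i\ge0$. For nonempty $E_i$ let $p_i=\max E_i$. Let $\ell_i$ be the right tangent line to $\conv_{[a,m]}f$ at $p_i$, with slope $\theta_i$, and let $D_i=\max_{[p_i,c]}(\ell_i-f)$.

Suppose that $p\in E_i$, $y>m$, and $(p,y)$ is a shock. Then $\sigma(p,y)$ is at most the right derivative of $\conv_{[a,m]}f$ at $p$, hence at most $\theta_i$. So $y$ is a record point of $f-\ell_i$ on $[p_i,c]$, and $k(p,y)\le(\theta_i-f'(y))/(2^i\e)$. Only values $v>m-2^{i+1}\e$ are concerned. By \eqref{eq:rec}, the set $E_i$ contributes at most $2D_i$.

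Arrange $m$ and the points $p_i$ with $i$ even as $x_0<\dots<x_n=m$. They belong to $E(x_0,m)$ by \eqref{eq:E}. If $x_{l-1}=p_i$, then $x_l-p_i\ge(m-p_i)/2\ge(c-p_i)/4$. Moreover $f(p_i)=\ell_i(p_i)$ and $f(x_l)\ge\ell_i(x_l)$. If $D_i>0$, it is attained at some $y\in(m,c]$, and so
\[
\Ht(x_{l-1},x_l,c)\ge h(p_i,x_l,y)\ge D_i/4 .
\]
Thus the sum of $D_i$ over even $i$ is at most $4\bR\e$. The same holds for odd $i$.
\end{proof}

\section{The linear bound}\label{s:linear}

This section is devoted to the following estimate.

\begin{prop}\label{prop:upper}
Every chain satisfies $V(\bu)\le C(\bB+\bR)\TV(\bu)$.
\end{prop}

Assume $\bB+\bR<\infty$ and fix a history starting from $\bu$. In this section time is an integer, and step $t$ leads from time $t-1$ to time $t$. We discard fronts of zero strength.

If two fronts of opposite sign merge and the smaller has strength $\delta$, then the total variation drops by $2\delta$, and the gain is at most $L\delta$ by \eqref{eq:HL}. These merges gain at most $\frac L2\TV(\bu)$ in total. By \eqref{eq:LR} and symmetry, it remains to treat the merges of two positive fronts.

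\subsection{Waves and blocks}

Only finitely many states occur in the history. We exclude these values from all integrations and from the values of waves.

Each positive front $(a,c)$ of $\bu$ carries one \emph{wave} for each value in $(a,c)$. The set $\mcW$ of waves is a disjoint union of intervals, of total measure $|\mcW|\le\TV(\bu)$. Splittings and merges of positive fronts only redistribute the waves among the fronts. When a positive front merges with a negative one, its waves whose values are covered by the negative front \emph{die}. At all times, a positive front carries exactly one wave for each value between its end states. We use the same letter for a wave and for its value.

A \emph{run} is a maximal string of consecutive positive fronts. The set of waves of a run changes only by deaths at one of its two ends, or by union with a neighbouring run. Hence two waves in the same run stay in the same run, together with all waves between them, as long as both are alive.

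A \emph{block} at time $t$ is the set of waves, still alive at time $t$, of a positive front present at some time $s\le t$. It occupies an interval of values in one run, and we identify it with that closed interval.

\begin{lemma}\label{lem:block}
The following hold in each run, at each time $t$.
\begin{enumerate}[(a)]
\item If $[a,c]$ is contained in a block and $(p,q)$ is a front, then $E(p,q)\cap[a,c]\subseteq E(a,c)$.
\item If a state $x$ is interior to two blocks, and $[a,b]$ is their union, then $\Ht(a,x,b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that all states of the run lying in $[a,c]$ belong to $E(a,c)$. Then for every front $(p,q)$ meeting $[a,c]$, \eqref{eq:E} gives
\[
E(p,q)\cap[a,c]\subseteq E(\max\{p,a\},\min\{q,c\})\subseteq E(a,c).
\]
The supposition holds at the time when the waves of $[a,c]$ lie in one front. Afterwards, new states in $(a,c)$ arise only from splittings, and the displayed inclusion shows that these preserve it.

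(b) For nested blocks this follows from (a). Otherwise the blocks are $[a,b']$ and $[a',b]$ with $a<a'<x<b'<b$. Let them come from fronts present at times $s$ and $s'$. By reflection we may assume $s\le s'$. The waves of $[a,a']$ are alive at time $t$ and are not in the second block, so $a'$ was a state at time $s'$. By (a) at that time, $a'\in E(a,b')$. By (a) at time $t$, $x\in E(a,b')\cap E(a',b)$. Hence the convex envelopes on the two blocks coincide on $[a',x]$. The first on $[a,x]$ and the second on $[a',b]$ form a convex minorant of $f$ on $[a,b]$, which equals $f$ at $x$.
\end{proof}

The \emph{reach} $b_t(v)$ of a living wave $v$ is the largest right endpoint of a block containing $v$ at time $t$. It is non-decreasing in $v$ along a run. If $b_j(v)<b_{j-1}(v)$, then step $j$ kills exactly those waves of the run of $v$ that lie above the value $m_j:=b_j(v)$. We call such a step a \emph{truncation}. All survivors of that run have reach at most $m_j$ at time $j$.

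\subsection{Visits}

Let step $t$ merge the positive fronts $(p,x)$ and $(x,q)$. Take the union of the blocks at time $t-1$ that have the state $x$ in their interior, and let $[a,b]$ be its intersection with $[p,q]$. If there is no such block, put $a=b=x$. By Lemmas~\ref{lem:block}(b) and \ref{lem:two},
\[
\Ht(p,x,q)\le\underbrace{\Ht(p,x,q)-\Ht(p,x,b)}_{=:H_t^+}+\underbrace{\Ht(p,x,q)-\Ht(a,x,q)}_{=:H_t^-}.
\]
Reflection exchanges the two terms, so it suffices to bound $\sum_tH_t^+$.

Let $\pi=\pi(y)$ be as in Lemma~\ref{lem:der}. We call $(v,y,t)$ a \emph{visit}, of \emph{weight} $k(\pi,y)$, if $b<y<q$ and $v$ is a wave of the front $(p,x)$ with
\[
0<v-\pi\le\min\{\rho(v),(x-\pi)/2\}.
\]
For fixed $y$ and $t$, these waves have measure at least $(x-\pi)/4$ by \eqref{eq:half}. The \emph{mass} of a set of visits is obtained by summing their weights in $t$ and integrating in $(v,y)\in\mcW\times K$. Lemma~\ref{lem:der} gives
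\begin{equation}\label{eq:mass}
\sum_tH_t^+\le4\cdot(\text{mass of all visits}).
\end{equation}
A block containing $v$ and extending beyond $x$ has $x$ in its interior. Therefore every visit satisfies
\begin{equation}\label{eq:visit}
b_{t-1}(v)<y<b_t(v),\qquad k(\pi,y)\le\kappa(v,y).
\end{equation}

A visit is \emph{initial} if $b_s(v)<y$ for all $s<t$. For any other visit, let $t_-<t$ be the last earlier time with $b_{t_-}(v)>y$. For fixed $(v,y)$, the time intervals $(t_-,t)$ of distinct visits are disjoint, by \eqref{eq:visit}. Let $j$ be the first time at which $b_s(v)$ attains its minimum over $t_-<s<t$. Then $j$ is a truncation and $v<m_j=b_j(v)<y$. We \emph{assign} the visit to $j$. For given $(v,y,j)$ there is at most one such visit.

From now on $j$ ranges over the truncations to which some visit is assigned, and $c_j$ is the supremum of the values $y$ of these visits.

\begin{lemma}\label{lem:count}
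$\sum_j(c_j-m_j)\le|\mcW|$.
\end{lemma}

\begin{proof}
Fix a value $z$ that is not a state. It suffices to map $\{j:m_j<z<c_j\}$ injectively into the set of waves of value $z$, and then to integrate in $z$.

Given such a $j$, choose a visit $(v,y,t)$ assigned to it with $y>z$. At time $t_-$ the run of $v$ contains a wave of value $z$. Let $s\in[t_-,j)$ be the last time before $j$ at which it does so, and let $\zeta_j$ be that wave. It is dead at time $j$, since $m_j<z$.

Suppose that $j<j'$ and $\zeta_j=\zeta_{j'}$, and mark by primes the objects chosen for $j'$. Then $s'<j$. Hence $v$ and $v'$ lie in the same run from time $\max\{s,s'\}<j$ on, as long as both are alive. At time $t>j$ the run of $v$ contains a wave of value $z$, so the choice of $s'$ rules out $t<j'$. Also $t\ne j'$, since step $t$ is not a truncation. Thus $t_-<j'<t$, and the minimality of $b_j(v)$ gives
\[
m_j\le b_{j'}(v)\le m_{j'}.
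\]
On the other hand, $t'_-\le s'<j<j'$ and $b_j(v')\le m_j\le m_{j'}$. This contradicts the choice of $j'$ as the first time of minimum for $v'$.
\end{proof}

\subsection{The mass of the visits}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
At time $j$, the blocks containing the waves just below $m_j$ in the truncated run all end at $m_j$. Let $Z_j=[m_j-d_j,m_j]$ be the largest of them, and let $a_j=m_j-d_j/2$. Every visit $(v,y,t)$ assigned to $j$ has $v\in Z_j$. We call the visit
\begin{itemize}
\item \emph{wide} if $y-\pi\ge d_j/2$;
\item \emph{late} if it is not wide and all waves of $Z_j$ below $a_j$ are dead at time $t-1$;
\item \emph{regular} otherwise.
\end{itemize}
A late or regular visit satisfies
\begin{equation}\label{eq:order}
a_j<\pi<v<m_j<y<m_j+d_j/2 .
\end{equation}

\emph{Initial visits.} There is at most one for each $(v,y)$. By \eqref{eq:visit} and Lemma~\ref{lem:B}, their mass is at most $(24\bB+3L)|\mcW|$.

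\emph{Wide visits.} Their weight is at most $2L/d_j$. So those assigned to $j$ have mass at most $2L(c_j-m_j)$.

\emph{Regular visits.} Since $b_s(v)\ge m_j$ for $j\le s<t$, no wave of $Z_j$ above $v$ has died by time $t-1$. Some wave of $Z_j$ below $a_j$ is alive as well. So $[a_j,m_j]$ is contained in a block at time $t-1$. As $\pi\in E(p,x)$, Lemma~\ref{lem:block}(a) and \eqref{eq:order} give $\pi\in E(a_j,m_j)$. This set depends only on $j$. By Lemma~\ref{lem:R}, the regular visits assigned to $j$ have mass at most $(2L+16\bR)(c_j-m_j)$.

\emph{Late visits.} If a wave $\xi$ dies at step $s$, let $J(\xi)\subseteq\mcW$ consist of the waves of its run at time $s-1$ with values in $(\xi,b_{s-1}(\xi))$. Put
\[
\Xi(v)=\int_{\{\xi\text{ dies}\}}\frac{\mathbf 1_{J(\xi)}(v)}{|J(\xi)|}\,d\xi,\qquad\text{so that}\quad\int_\mcW\Xi(v)\,dv\le|\mcW|.
\]
Let $(v,y,t)$ be a late visit assigned to $j$. Each wave $\xi$ of $Z_j$ below $a_j$ dies at a step $s\in(j,t)$. At time $s-1$ it shares a block with $v$, so $v\in J(\xi)$. Moreover $b_{s-1}(\xi)\le b_{s-1}(v)<y$, so $|J(\xi)|\le3d_j/2$ by \eqref{eq:order}. These waves have measure $d_j/2$. Hence the waves dying during $(t_-,t)$ contribute at least $1/3$ to $\Xi(v)$. For fixed $(v,y)$ these time intervals are disjoint, so there are at most $3\,\Xi(v)$ late visits. By \eqref{eq:visit} and Lemma~\ref{lem:B}, the late visits have mass at most $3(24\bB+3L)|\mcW|$.

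By Lemma~\ref{lem:count}, the four classes together have mass at most $(96\bB+16L+16\bR)|\mcW|$. Now \eqref{eq:mass} and \eqref{eq:LR} complete the proof.
\end{proof}

\section{Properties of \texorpdfstring{$\Ups$}{the functional} and necessity of the criterion}\label{s:func}

\subsection{Admissibility and minimality}

\begin{lemma}\label{lem:lsc}
$V$ is lower semicontinuous on $K^{N+1}$ for every $N$.
\end{lemma}

\begin{proof}
Let $a_n\to a$, $c_n\to c$ and $b\in E(a,c)$. We claim that the distance from $b$ to $E(a_n,c_n)$ tends to zero. This is clear if $b\in\{a,c\}$, so by symmetry let $a<b<c$. If the claim fails, then along a subsequence $\conv_{[a_n,c_n]}f$ is affine on a fixed neighbourhood of $b$. These envelopes converge to $\conv_{[a,c]}f$ on $(a,c)$, which contradicts $b\in E(a,c)$.

Thus, if $\bu_n\to\bu$, any history from $\bu$ is step by step a limit of histories from $\bu_n$. The gains converge because $\Delta\sigma$ is continuous.
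\end{proof}

\begin{prop}\label{prop:least}
$\Ups$ satisfies (A2)--(A4), where (A2) is read as $\Ups(u)\ge\Ups(\hat u)+\frac12\Delta\sigma$. Every $Q\colon\mcD\to[0,\infty)$ satisfying (A2)--(A4) is at least $\Ups$.
\end{prop}

\begin{proof}
(A2) Enlarge a given sample of $\hat u$ so that it contains the front $(u^L,u^R)$ of the new jump. Inserting $u^M$ in this front yields a sample of $u$, from which a history can start by deleting $u^M$.

(A3) For $tL<d$ the Riemann fans are separated by intervals on which $S_tu$ is constant. So every sample of $u$ is a sample of $S_tu$. Conversely, enlarge a sample of $S_tu$ by the constant states on both sides of each fan in its range. By \eqref{eq:E}, the result is obtained from a sample of $u$ by splittings.

(A4) A sample of $\hat u$ consists of one-sided limits of $u$, possibly at $\pm\infty$, in their natural order. It is therefore a limit of samples of $u$, and Lemma~\ref{lem:lsc} applies.

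Now let $Q$ be as stated, and fix a history starting from a sample of $u$. Finitely many Riemann cuts turn $u$ into a step function with successive values
\[
u(-\infty),\ u(x_0),\ \dots,\ u(x_N),\ u(+\infty).
\]
We perform the history on this step function. By (A2), a merge lowers $Q$ by at least half its gain. A splitting is performed by applying $S_t$ for a short time and then making Riemann cuts that retain only the desired states. By (A3) and (A4), this does not increase $Q$. Since $Q\ge0$, the total gain is at most $2Q(u)$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $\Gamma=|K|^{-1}\sup\{V(\bu):\TV(\bu)\le3|K|\}$. Then $\bR\le\Gamma$ and $\bB\le20\Gamma$.
\end{prop}

\begin{proof}
Let $x_0<\dots<x_n=b<c$ be as in Definition~\ref{def:BR}. Consider the chain $(x_0,b,c,b,c,\dots,b,c)$ with $N=\lfloor|K|/(c-b)\rfloor$ copies of $c$. Its total variation is at most $3|K|$. Split the first front at $x_1,\dots,x_{n-1}$, and then delete $x_n,x_{n-1},\dots,x_1$ in this order. This gains $2\sum_i\Ht(x_{i-1},x_i,c)$. Deleting the first $c$ restores the front $(x_0,b)$, so the procedure can be carried out $N$ times. Since $2N\ge|K|/(c-b)$, we get $\bR_0\le\Gamma$. By symmetry $\bR\le\Gamma$, and so $L\le4\Gamma$.

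Next, let $P=[a,c]$ have midpoint $b$. Take lines $\ell_-\le f\le\ell_+$ supporting the convex and the concave envelope of $f|_P$ at $b$. The nonnegative affine function $\ell_+-\ell_-$ is at most twice its value at $b$. Therefore
\begin{equation}\label{eq:width}
w(P)\le2\Ht_f(a,b,c)+2\Ht_{-f}(a,b,c).
\end{equation}

Fix an interval $I\subseteq K$, an integer $n\ge1$ and $\tau\in[0,|I|)$, and let $r_i=2^{-i}|I|$. Let $\mathcal F_\tau$ consist of those intervals $\tau+[2lr_i,2(l+1)r_i]$, with $l\in\mathbb Z$ and $1\le i\le n$, that are contained in $I$. Form a chain that goes up and down through all their endpoints and midpoints $\lfloor|K|/|I|\rfloor$ times. In each monotone piece delete the midpoints, starting from the shortest intervals. By \eqref{eq:width}, each round trip gains at least $\sum_{P\in\mathcal F_\tau}w(P)$. This sum is thus at most $2\Gamma|I|$. Averaging in $\tau$ and letting $n\to\infty$, we find
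\[
\sum_{i\ge1}\int_{I_i}\beta(v,r_i)\,dv\le4\Gamma|I|,\qquad I_i=\{v:[v-r_i,v+r_i]\subseteq I\}.
\]
We have $I_0=\varnothing$, $|I\setminus I_i|\le2r_i$, $\beta\le L$, and $\int_{r_{i+1}}^{r_i}\beta(v,r)\frac{dr}r\le\beta(v,r_i)$. Hence $\bB\le4\Gamma+4L\le20\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If $\bB+\bR<\infty$, Propositions~\ref{prop:upper} and \ref{prop:least} show that $\Ups$ is the least admissible functional and give the upper bound. Every chain is a sample of a step function with the same total variation. Hence Proposition~\ref{prop:lower} gives the lower bound. Finally, if $Q$ is admissible, then $Q\ge\Ups$ and (A1) imply $\Gamma<\infty$, so $\bB+\bR<\infty$.
\end{proof}

\begin{remark}\label{rmk:lip}
For $n=1$ the first construction above uses no splitting and makes sense for any continuous $f$. With the argument for \eqref{eq:LR}, it shows that (A1) and (A2) alone force $f$ to be Lipschitz.
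\end{remark}

\subsection{Additional properties}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
Part (a) follows from Lemma~\ref{lem:lsc} and the right continuity of $u$. For (b), pass to a subsequence that realizes the lower limit and converges on a dense set, and use (a) and Lemma~\ref{lem:lsc}. Part (d) holds because $u$ and $u\circ\psi$ have the same samples.

For (c), consider the Glimm scheme started from point values of $\bar u$. It alternates exact evolution, which preserves $\Ups$ by (A3), with sampling, which does not increase $\Ups$. For a suitable sampling sequence and vanishing mesh sizes, the approximations converge to $S_t\bar u$ in $L^1_{\rm loc}$ at every time \cite{Gl,Lu}. This applies to Lipschitz fluxes, since Glimm's consistency argument, applied to the Kruzhkov entropies, uses only the bounds on the total variation and on the speeds. By (b), $\Ups(S_t\bar u)\le\Ups(\bar u)$. The semigroup property gives the claim.
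\end{proof}

\section{Particular classes of fluxes}\label{s:classes}

\subsection{The regularity threshold}

We use the theorem of Dorronsoro and Jones \cite{Do,Jo}; see \cite[Theorem~1.1]{Or} for its equivalent dyadic form. If $g\colon\R\to\R$ is Lipschitz and $\beta_g$ is defined like $\beta$, with $g$ and $\R$ in place of $f$ and $K$, then every interval $J$ satisfies
\begin{equation}\label{eq:DJ}
\int_J\int_0^{|J|}\beta_g(v,r)^2\,\frac{dr}r\,dv\le C\|g'\|_{L^\infty}^2|J|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) Fix $I\subseteq K$ and put $r_i=2^{1-2^i}|I|$ for $i\ge0$. Then $\omega_f(r_i)\le C2^{-i}[f']_{\log}$. Divide $I$ into intervals $J$ of length $r_i$. On the $r_i$-neighbourhood of $J$ in $K$, the flux differs by an affine function from a function with Lipschitz constant $2\omega_f(r_i)$. Extend the latter by constants, apply \eqref{eq:DJ}, and sum over $J$. Since $\log(r_i/r_{i+1})\le2^i$, the Cauchy--Schwarz inequality gives
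\[
\int_I\int_{r_{i+1}}^{r_i}\beta(v,r)\frac{dr}r\,dv\le C2^{i/2}\omega_f(r_i)|I|\le C2^{-i/2}[f']_{\log}|I|.
\]
Summing in $i$, we get $\bB\le C[f']_{\log}$.

Now let $x_0<\dots<x_n=b<c$ be as in Definition~\ref{def:BR}, and let $r=c-x_{n-1}$. By \eqref{eq:HL} on $[x_{n-1},c]$, the $n$-th term of the sum is at most $(c-b)\omega_f(r)$. For $1\le i<n$, let $\ell_i$ support $\conv_{[x_0,b]}f$ at $x_i$. Its slope is at most $\sigma(x_{n-1},b)$, and $\ell_i\le f$ on $[x_0,b]$. So $\ell_i(y)-f(y)\le(y-b)^+\omega_f(r)$ for $x_0\le y\le c$. For $x_{i-1}\le p<x_i<y\le c$ this gives
\[
h(p,x_i,y)\le\frac{x_i-p}{y-p}(y-b)^+\omega_f(r)\le\frac{x_i-x_{i-1}}{c-x_{i-1}}(c-b)\,\omega_f(r).
\]
The sum of the last fractions over $i<n$ is at most $\int_{x_0}^{x_{n-1}}\frac{dx}{c-x}\le\log(|K|/r)$. Hence $\bR_0\le[f']_{\log}$, and by symmetry $\bR\le[f']_{\log}$.

(b) Define
\[
f(u)=\tfrac12\omega(1)u^2\ \text{ on }[-1,0],\qquad f(u)=-\int_0^u\omega(s)\,ds\ \text{ on }[0,1].
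\]
By concavity, $\omega$ is subadditive and $\omega(1)r\le\omega(r)$. So $f'$ has modulus $\omega$ on each half. Since $f'\le0=f'(0)$, it has modulus $\omega$ on $[-1,1]$. Also $f(\e)\le-\e\omega(\e)/2$.

For small $\e>0$, let $N$ be the least integer with $2^N\e\ge\e^{2/3}$. As $f$ is strictly convex on $[-1,0]$, we may test $\bR_0$ with the points $-2^N\e<\dots<-2\e<-\e<0$ and $c=\e$. For $r=2^i\e$, $0\le i<N$,
\[
h(-2r,-r,\e)\ge-f(-2r)-\tfrac13f(\e)\ge\tfrac16\e\omega(\e)-2\omega(1)r^2 .
\]
Therefore $\bR\ge\frac1{18}\omega(\e)\log_2(1/\e)-3\omega(1)\e^{1/3}$. This is unbounded, and Theorem~\ref{thm:exist} applies.

(c) Let $f$ be convex or concave. Then $\mu=|f''|$ is a measure of mass $L$ in the interior of $K$, and $\beta(v,r)\le\mu([v-r,v+r])$. Thus $\int\beta(v,r)\,dv\le2rL$ and $\bB\le2L$. For a convex flux $\bR_0=0$. For a concave flux only $n=1$ is possible, and $\bR_0\le L$ by \eqref{eq:HL}. The last assertion is the computation in (b) with $\omega\equiv1$.
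\end{proof}

\subsection{Fluxes with bounded second derivative}

We recall from \cite[Section~3]{BaM1} the following facts about the function $\cost_f$, which satisfies $\cost_f(c,a)=\cost_{-f}(a,c)$. For $a\le b\le c$ and $M=\|f''\|_{L^\infty}$,
\begin{gather}
0\le\cost_f(a,c)\le\tfrac M4(c-a)^2,\label{eq:c1}\\
\Ht(a,b,c)\le\cost_f(a,c)-\cost_f(a,b)-\cost_f(b,c)\le\tfrac M2(b-a)(c-b).\label{eq:c2}
\end{gather}
Moreover, $\cost_f(a,c)$ is the sum of the costs of the components of $\{f>\conv_{[a,c]}f\}$. In particular, the middle term of \eqref{eq:c2} vanishes if $b\in E(a,c)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For a chain with oscillation $d$ and total variation $T$, put
\[
\Phi(\bu)=\tfrac M8d(3T-d)-\sum_i\cost_f(u_{i-1},u_i).
\]
By \eqref{eq:c1} the sum is at most $\frac M4dT$, so $\Phi\ge0$. Splittings preserve $\Phi$. By \eqref{eq:c2}, a merge of fronts of the same sign lowers $\Phi$ by at least half its gain.

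Up to symmetry, the remaining merges are $(a,c,b)\to(a,b)$ with $a\le b<c$. Let $s=b-a$ and $\delta=c-b$. The new chain has oscillation $d'=d-\eta$ with $0\le\eta\le\delta$, and total variation $T'=T-2\delta\ge d'$. Since $d\ge s+\delta$,
\[
d(3T-d)-d'(3T'-d')=6d\delta+\eta(3T'-2d'-\eta)\ge6s\delta+5\delta^2 .
\]
On the other hand, \eqref{eq:c1} and \eqref{eq:c2} give
\[
\tfrac12\Ht(a,b,c)+\cost_f(a,c)+\cost_f(c,b)-\cost_f(a,b)\le\tfrac M8(6s\delta+4\delta^2).
\]
So $\Phi$ drops by at least half the gain in this case too. Consequently $\frac12V\le\Phi\le\frac M8d(3T-d)$. The last expression is non-decreasing in both variables for $d\le T$, so the bound passes from the samples to $\Ups(u)$.

For the equality it suffices, by symmetry and translation, to treat $f(u)=-Mu^2/2$ with $[0,d]\subseteq K$. Then $\Ht(a,b,c)=\frac M2(b-a)(c-b)$. For large $n$ let $\e=(T-d)/(2n)$, and take the chain $0,\frac dn,\frac{2d}n,\dots,d$ followed by $n$ copies of the pair $d-\e,d$. It has oscillation $d$ and total variation $T$. Delete its interior states from left to right. Forming the front $(0,d)$ gains $\frac M2d^2(1-\frac1n)$, and each pair gains $\frac{3M}2(d-\e)\e$. As $n\to\infty$ the total gain tends to
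\[
\tfrac M2d^2+\tfrac{3M}4d(T-d)=\tfrac M4d(3T-d).\qedhere
\]
\end{proof}

\end{document}
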